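\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathcal{C}}
\newcommand\CA{\mathcal{A}}
\newcommand\CE{\mathcal{E}}
\newcommand\CJ{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Carleson theorem for strongly singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to certain endpoints, when the maximally modulated convolution operator with the strongly singular kernel $e^{i|y|^{-a}}|y|^{-d-b}$ is bounded on $L^p(\R^d)$, for all $d\geq2$ and $1<p<\infty$. The critical value of $b/a$ is $\min\{d/p,\,1/2,\,d/(2p')\}$. For $p=2$, and for $d/(d-1)<p<2d$, we also settle the endpoint: the operator is bounded if and only if $b\leq a/2$. The proofs use a differencing argument that removes the modulation, a monotone quantity on phase space, and the spherical maximal function.
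\end{abstract}

\maketitle

\section{Introduction}

Many singular integrals retain their cancellation when the input is multiplied by a character, even if the character is allowed to change from point to point. This is measured by the \emph{maximal modulation} of a convolution kernel $k$ on $\R^d$,
\[
\CC[k]f(x):=\sup_{N\in\R^d}|k*M_Nf(x)|,\qquad M_Nf(y):=e^{iN\cdot y}f(y).
\]
The theorem of Carleson and Hunt \cite{Car,Hunt} on the convergence of Fourier series amounts to the $L^p$ boundedness of this operator for $k(y)=1/y$ and $1<p<\infty$. Sj\"olin \cite{Sjo} proved the same for smooth Calder\'on--Zygmund kernels in every dimension. Later work of Stein and Wainger \cite{SW}, Lie \cite{Lie} and Zorin-Kranich \cite{ZK} enlarged the class of modulations to polynomial phases. In all of these results the kernel is of Calder\'on--Zygmund type, and the supremum costs nothing in the range of exponents.

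The classical kernels lying just outside that theory are the \emph{strongly singular} ones,
\begin{equation}\label{kernel}
K(y):=\frac{e^{i|y|^{-a}}}{|y|^{d+b}}\,\chi(|y|),\qquad a>0,\quad b\in\R.
\end{equation}
Here $\chi$ is smooth and even, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The oscillation makes $K$ a distribution for every $b$. To leading order, its Fourier transform at infinity is a multiple of $|\xi|^{-\beta}e^{ic|\xi|^\alpha}$, with $\alpha=a/(a+1)$ and $\beta=\alpha(d/2-b/a)$. By the work of Hirschman \cite{Hir}, Wainger \cite{Wai}, Fefferman \cite{Fef} and Fefferman and Stein \cite{FS} (see also Miyachi \cite{Miy}), convolution with $K$ is bounded on $L^p$, $1<p<\infty$, exactly when
\begin{equation}\label{classical}
\frac ba\leq\min\Big\{\frac dp,\frac d{p'}\Big\}.
\end{equation}
See Chanillo \cite{Cha} and, more recently, Berra, Pradolini, Ramos and Viltes \cite{BPRV} for the weighted theory.

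Our aim is to find the counterpart of Sj\"olin's theorem for these kernels, that is, to decide when $\CC:=\CC[K]$ satisfies\footnote{Implicit constants in $\lesssim$ and $\sim$ may depend on $a$, $b$, $d$, the Lebesgue exponents and the cutoff functions. They never depend on $f$, on the modulation or on the scale. Maximal inequalities are stated for Schwartz functions.}
\begin{equation}\label{main}
\|\CC f\|_p\lesssim\|f\|_p.
\end{equation}
The question is trivial for $b<0$, when $K$ is integrable. As far as we know, the admissible range of $b$ has not been determined for any $p$ or $d$. It turns out to be quite different from \eqref{classical}. We assume throughout that $d\geq2$, and write $d'=d/(d-1)$ and
\[
\sigma(p):=\min\Big\{\frac dp,\ \frac12,\ \frac d{2p'}\Big\}.
\]

\begin{theorem}\label{RangeThm}
Let $1<p<\infty$. Then \eqref{main} holds if $b/a<\sigma(p)$, and fails if $b/a>\sigma(p)$.
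\end{theorem}

Thus for $p\geq2d$ the threshold in \eqref{classical} is unaffected by the supremum, while for $p\leq d'$ it is halved. In between it equals $1/2$ in every dimension. On this middle range we can treat the critical kernel as well.

\begin{theorem}\label{CriticalThm}
Suppose that $d'<p<2d$ or that $p=2$. Then \eqref{main} holds if and only if $b\leq a/2$.
\end{theorem}

In terms of the multiplier, the $L^2$ condition reads $\beta\geq\alpha(d-1)/2$, in place of $\beta\geq0$ for the unmodulated operator. The only cases left undecided are those with $b/a=\sigma(p)$ and $p$ outside the range of Theorem \ref{CriticalThm}.

As usual, the maximal inequality has a consequence for pointwise convergence. Let $K^\varepsilon(y):=K(y)(1-\chi(|y|/\varepsilon))$.

\begin{corollary}\label{ConvCor}
Suppose that Theorem \ref{RangeThm} or Theorem \ref{CriticalThm} gives \eqref{main}, and let $f\in L^p(\R^d)$. For almost every $x$, the integrals $K^\varepsilon*M_Nf(x)$ converge as $\varepsilon\to0$ uniformly in $N\in\R^d$, and their limit tends to $0$ as $|N|\to\infty$.
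\end{corollary}

\subsection{The method}
The standard tool for such operators is the $TT^*$ argument of Kolmogorov, Seliverstov and Plessner, in the form used by Stein and Wainger \cite{SW}. It is an $L^2$ method, and interpolating even the sharp $L^2$ bound with the trivial bounds on $L^1$ and $L^\infty$ reaches only $b/a<\min\{1/p,1/p'\}$. For Theorem \ref{RangeThm} we use instead the differencing device of Weyl and van der Corput. It eliminates $N$ pointwise and leaves a family of ordinary convolution operators, which may then be estimated on any $L^q$. Their phases degenerate on a hyperplane, and this degeneracy is responsible for the exponent $1/2$.

At the critical order the dyadic pieces of $K$ no longer decay. For $p\geq2$ we sum them by means of a Gaussian quadratic form on phase space which increases from each scale to the next. Telescoping with Gaussians is familiar from the study of entangled forms by Kova\v{c} \cite{Kov} and Durcik \cite{Dur}. The passage from $L^2$ to $L^p$ follows Fefferman \cite{Fef}, in estimating the bad part of a Calder\'on--Zygmund decomposition in $L^2$. For $p<2$ we show that, up to a summable error, each piece is dominated pointwise by the spherical maximal function
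\[
\CA f(x):=\sup_{r>0}\int_{\mathbb{S}^{d-1}}|f(x-r\omega)|\,d\omega.
\]
Here we compare each term of a sum with the largest one, as in Bourgain and Guth \cite{BG}. We then apply Stein's theorem \cite{Ste76} that $\CA$ is bounded on $L^p(\R^d)$ for $d\geq3$ and $p>d'$.

\subsubsection*{Structure of the paper}
Section \ref{sec:diff} introduces the differenced kernels and establishes the estimates for them on which everything else rests. The positive part of Theorem \ref{RangeThm} is proved in Section \ref{sec:sub}. The case $b=a/2$ is treated in Section \ref{sec:large} for $p\geq2$, and in Section \ref{sec:small} for $p<2$. Corollary \ref{ConvCor} is deduced in Section \ref{sec:cor}, and the necessary conditions are obtained in Section \ref{sec:opt}. The appendix records the form of stationary phase that we use.

\section{The differenced kernels}\label{sec:diff}

We write $\|k\|_{q\to q}$ for the norm of convolution with $k$ on $L^q$, and set $q^*:=\max\{q,q'\}$ and $\widehat k(\xi):=\int e^{-i\xi\cdot z}k(z)\,dz$. Let
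\[
\phi(y):=|y|^{-a},\qquad\lambda_j:=2^{aj},\qquad R_j:=2^j\lambda_j.
\]
A smooth dyadic decomposition gives $K=\sum_{j\geq0}K_j$, where
\begin{equation}\label{pieces}
K_j(y)=\lambda_j^{b/a}\,2^{jd}\,k_{\lambda_j}(2^jy),\qquad k_\lambda:=e^{i\lambda\phi}\eta,
\end{equation}
and $\eta$ is a fixed real smooth function supported in $\{1/2\leq|y|\leq2\}$.

In proving upper bounds we make two reductions. By a finite partition of unity we assume that $\eta$ is supported in a ball of small radius $c_0$. By Fatou's lemma and the triangle inequality we replace $K$ by $\sum_{j\in\CJ}K_j$, where $\CJ\subseteq\{0,\dots,J\}$ lies in one residue class modulo a large integer $n_0$. The constants $c_0$ and $n_0$ depend only on $a$ and $d$, and our bounds will be independent of $\CJ$ and $J$.

For $u\in\R^d$ put $f_u(y):=f(y)\overline{f(y-u)}$. If $k$ and $\tilde k$ are integrable, a change of variables gives
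\begin{equation}\label{weyl}
(k*M_Nf)\,\overline{(\tilde k*M_Nf)}=\int_{\R^d}e^{iN\cdot u}\,\big(k\,\overline{\tilde k(\cdot+u)}\big)*f_u\,du.
\end{equation}
The frequency $N$ disappears when absolute values are taken inside this integral. We note that
\begin{equation}\label{fu}
\|f_u\|_q\leq\|f\|_{2q}^2\qquad\text{and}\qquad\Big(\int_{\R^d}\|f_u\|_q^q\,du\Big)^{1/q}=\|f\|_q^2.
\end{equation}
We shall also use the following principle, which we call \emph{localisation}. Suppose that $Sf(x)$ depends only on the values of $f$ within distance $O(\ell)$ of $x$. Then
\begin{equation}\label{local}
\|Sf\|_{2p}\leq B\ell^{-d/(2p)}\|f\|_p\ \text{ for all }f\quad\Longrightarrow\quad\|Sf\|_p\lesssim B\|f\|_p.
\end{equation}
This follows from H\"older's inequality on each cube of a grid of side $\ell$.

\subsection{Equal scales}
Fix $\lambda\geq1$. For $0<|u|\leq2c_0$ let
\[
D_u(z):=\phi(z)-\phi(z+u),\qquad h_u(z):=k_\lambda(z)\overline{k_\lambda(z+u)}=e^{i\lambda D_u(z)}\eta(z)\eta(z+u).
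\]
For larger $u$ the product $h_u$ vanishes. Put $\chi_0=\chi$ and $\chi_m(s)=\chi(2^{-m}s)-\chi(2^{1-m}s)$ for $m\geq1$. For real $\tau,\tau'$ define
\[
h_{u,m}^{\tau,\tau'}(z):=e^{i\tau\phi(z)-i\tau'\phi(z+u)}\,h_u(z)\,\chi_m(\lambda D_u(z)),
\]
so that $h_u=\sum_{m\geq0}h_{u,m}^{0,0}$. The parameters $\tau,\tau'$ will be needed only in Section \ref{sec:small}.

\begin{lemma}\label{EqualLemma}
There is $0<\varepsilon_0\leq1$ such that the following hold.

\emph{(i)} If $m\geq0$, $|\tau|,|\tau'|\leq\varepsilon_02^m$ and $1\leq q\leq\infty$, then
\[
\|h_{u,m}^{\tau,\tau'}\|_{q\to q}\lesssim\frac{2^{m(1-d/q^*)}}{\lambda|u|}.
\]
For $m\geq1$ this kernel vanishes unless $2^m\lesssim\lambda|u|$.

\emph{(ii)} We have $|\widehat{h_u}(\xi)|\lesssim(1+\lambda|u|)^{-1}$ for all $\xi$. Unless $|\xi|\sim\lambda|u|$, we have $|\widehat{h_u}(\xi)|\lesssim(1+\lambda|u|)^{-d-1}$.
\end{lemma}

\begin{proof}
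Choose coordinates in which $u=|u|e_1$, and put $\zeta=z+u/2$. Then $|z+u|^2-|z|^2=2|u|\zeta_1$, and so
\begin{equation}\label{factor}
D_u(z)=|u|\,\zeta_1\,G_u(\zeta),\qquad G_u(\zeta):=a\int_0^1\big((1-s)|z|^2+s|z+u|^2\big)^{-\frac a2-1}ds.
\end{equation}
On $\{1/4\leq|\zeta|\leq3\}$ we have $G_u\sim1$, and the derivatives of $G_u$ are bounded uniformly in $u$.

We next compute the Hessian of $D_u$. Write $z=|z|\omega$ and $z+u=|z+u|\omega'$, let $\vartheta$ be the angle between $\omega$ and $\omega'$, and put $A=|z|^{-a-2}$ and $A'=|z+u|^{-a-2}$. Then
\begin{equation}\label{hess}
\nabla^2\phi(z)=-aA\big(I-(a+2)\,\omega\otimes\omega\big).
\end{equation}
A two-dimensional subspace containing $\omega$ and $\omega'$ is invariant under $\nabla^2D_u(z)$, and on its orthogonal complement $\nabla^2D_u(z)$ is the scalar $-a(A-A')$. Evaluating the remaining $2\times2$ determinant, we find that
\[
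|\det\nabla^2D_u(z)|=a^d\,|A-A'|^{d-2}\Big((a+1)(A-A')^2+(a+2)^2AA'\sin^2\vartheta\Big).
\]
Now $|A-A'|\sim|u||\zeta_1|$. Since $\vartheta$ is small, $(A-A')^2+\sin^2\vartheta\sim|u|^2$. Hence
\begin{equation}\label{det}
|\det\nabla^2D_u(z)|\sim|u|^d\,|\zeta_1|^{d-2}.
\end{equation}

To prove (i), let $t=2^m/(\lambda|u|)$. By \eqref{factor} the kernel is supported where $|\zeta_1|\lesssim t$, so its $L^1$ norm is $O(t)$. This settles the case $m=0$. If $m\geq1$ then $|\zeta_1|\sim t$ on the support, and in particular the kernel vanishes unless $t\lesssim1$. Substitute $\zeta=(tv_1,v_2,\dots,v_d)$. Then $\lambda D_u=2^m\Phi(v)$, where $\Phi(v)=v_1G_u(\zeta)$ has uniformly bounded derivatives. By \eqref{det},
\[
|\det\nabla^2\Phi|=t^2\,(|u|t)^{-d}\,|\det\nabla^2D_u|\sim1
\]
on the support. The amplitude $\eta(z)\eta(z+u)\chi_m(2^m\Phi)$ has uniformly bounded support and derivatives in $v$. The full phase is $2^m$ times
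\[
(1+\tau'/\lambda)\,\Phi(v)+2^{-m}(\tau-\tau')\,\phi(z).
\]
As $2^m\lesssim\lambda$, this differs from $\Phi$ by $O(\varepsilon_0)$ in $C^2$, so it too has nondegenerate Hessian when $\varepsilon_0$ is small. Lemma \ref{StatLemma}, together with the Jacobian $t$, gives the bound $t\,2^{-md/q^*}$, which is (i).

For (ii) we may assume that $\lambda|u|\geq1$. If $d\geq3$, the first bound follows by summing (i) in $m$ with $q=2$. If $d=2$, it follows from Lemma \ref{StatLemma} applied to the phase $D_u/|u|$, which is nondegenerate by \eqref{det}. Finally, the matrix \eqref{hess} is invertible and $c_0$ is small, so $|\nabla D_u|\sim|u|$. The second bound is therefore given by the last part of Lemma \ref{StatLemma}.
\end{proof}

\subsection{Different scales}
For $j\leq j'$ let $H_{j,j',u}(z):=K_{j'}(z)\overline{K_j(z+u)}$. This vanishes unless $|u|\lesssim2^{-j}$.

\begin{lemma}\label{CrossLemma}
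Let $b=a/2$ and $j'\geq j+n_0$. For $1\leq q\leq\infty$,
\[
\|H_{j,j',u}\|_{q\to q}\lesssim2^{jd}\,\lambda_j^{1/2}\,\lambda_{j'}^{1/2-d/q^*}.
\]
Unless $|\xi|\sim R_{j'}$, we have $|\widehat{H_{j,j',u}}(\xi)|\lesssim2^{jd}\lambda_{j'}^{-2}$.
\end{lemma}

\begin{proof}
With $n=j'-j$ and $y=2^{j'}z$, we have
\[
H_{j,j',u}(z)=(\lambda_j\lambda_{j'})^{1/2}\,2^{jd}2^{j'd}\,e^{i\lambda_{j'}\Phi(y)}\,\eta(y)\,\eta(2^{-n}y+2^ju),
\]
where $\Phi(y)=\phi(y)-2^{-an}\phi(2^{-n}y+2^ju)$. For large $n_0$ this phase is close to $\phi$ in $C^2$ on the support. Thus $|\det\nabla^2\Phi|\sim1$ and $|\nabla\Phi|\sim1$ there, and Lemma \ref{StatLemma} applies.
\end{proof}

\section{Proof of Theorem \ref{RangeThm}: the subcritical estimates}\label{sec:sub}

By \eqref{pieces} and scaling, the positive part of Theorem \ref{RangeThm} follows on summing the next estimate over $\lambda=\lambda_j$.

\begin{proposition}\label{SingleProp}
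For $1\leq p\leq\infty$ and $\lambda\geq1$,
\[
\|\CC[k_\lambda]f\|_p\lesssim\lambda^{-\sigma(p)}\log(2\lambda)\,\|f\|_p.
\]
\end{proposition}

\begin{proof}
By \eqref{weyl} and Minkowski's inequality,
\[
\|\CC[k_\lambda]f\|_{2q}^2\leq\int_{|u|\leq1}\|h_u\|_{q\to q}\,\|f_u\|_q\,du.
\]
Take $q=d$ or $q=d'$, so that $q^*=d$. The trivial $L^1$ bound and Lemma \ref{EqualLemma}(i), summed over $O(\log2\lambda)$ values of $m$, give
\[
\|h_u\|_{q\to q}\lesssim\lambda^{-1}\log(2\lambda)\,\min\{\lambda,|u|^{-1}\}.
\]
When $q=d$, the first inequality in \eqref{fu} yields the proposition for $p=2d$.

When $q=d'$, we apply H\"older's inequality in $u$ and the identity in \eqref{fu}. The $L^d$ norm of $\min\{\lambda,|u|^{-1}\}$ on the unit ball is $O(\log^{1/d}2\lambda)$, so
\[
\|\CC[k_\lambda]f\|_{2d'}\lesssim\lambda^{-1/2}\log(2\lambda)\,\|f\|_{d'}.
\]
Localisation gives the proposition for $p=d'$.

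The cases $p=1$ and $p=\infty$ are trivial, since $\CC[k_\lambda]f\leq|\eta|*|f|$. The function $\sigma$ is affine in $1/p$ between consecutive members of $\{1,d',2d,\infty\}$. The general case now follows by linearising the supremum and interpolating.
\end{proof}

\section{Proof of Theorem \ref{CriticalThm} for $p\geq2$: a monotone form}\label{sec:large}

In view of Theorem \ref{RangeThm}, only the case $b=a/2$ of Theorem \ref{CriticalThm} remains to be proved. We assume that $b=a/2$ in this section and the next.

Fix a measurable function $N:\R^d\to\R^d$ with finite range, and put
\[
T_jf(x):=K_j*M_{N(x)}f(x),\qquad T:=\sum_{j\in\CJ}T_j.
\]
It suffices to bound $T$ on $L^p$, for $2\leq p<2d$, independently of $N(\cdot)$. Let
\[
P_\ell(x):=\ell^{-d}(1+|x|/\ell)^{-d-1}.
\]

\subsection{Summing over scales}
As $j$ increases, $K_j$ becomes more concentrated in space and more spread out in frequency. The following lemma exploits the fact that these two scales move in opposite directions.

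\begin{lemma}\label{MonoLemma}
Let $\ell_j=2^{-j}\ell_0$ and $\rho_j=2^{(1+a)j}\rho_0$, where $\ell_0,\rho_0>0$. Given $C\geq1$, let $E_j$ be the set of pairs $(x,x')$ such that
\[
|x-x'|\leq C\ell_j\qquad\text{and}\qquad C^{-1}\rho_j\leq|N(x)-N(x')|\leq C\rho_j.
\]
If $w_0\geq w_1\geq\dots\geq w_{J+1}=0$ are bounded functions of compact support, then
\[
\sum_{j=0}^J\ell_j^{-d}\iint_{E_j}w_j(x)w_j(x')\,dx\,dx'\lesssim\sum_{j=0}^J\langle w_j-w_{j+1},P_{\ell_j}*w_j\rangle,
\]
with a constant depending only on $C$, $a$ and $d$.
\end{lemma}

\begin{proof}
For $w\geq0$ define
\[
Q_{\ell,\rho}(w):=\iint\ell^{-d}e^{-\pi|x-x'|^2/\ell^2}\,e^{-\pi|N(x)-N(x')|^2/\rho^2}\,w(x)w(x')\,dx\,dx'.
\]
Expanding both Gaussians as Fourier integrals gives
\[
Q_{\ell,\rho}(w)=\iint e^{-\pi\ell^2|\xi|^2}\rho^de^{-\pi\rho^2|y|^2}\Big|\int e^{2\pi i(\xi\cdot x+y\cdot N(x))}w(x)\,dx\Big|^2d\xi\,dy.
\]
Hence $Q_{\ell,\rho}(w)$ increases as $\ell$ decreases.

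Write $Q_j=Q_{\ell_j,\rho_j}$. The difference $e^{-\pi s^2/\rho_{j+1}^2}-e^{-\pi s^2/\rho_j^2}$ is nonnegative for all $s$, and is bounded below when $s\sim\rho_j$. So the $j$th term on the left of the lemma is at most a constant multiple of
\[
Q_{\ell_j,\rho_{j+1}}(w_j)-Q_j(w_j)\leq Q_{j+1}(w_j)-Q_j(w_j).
\]
As $w_{J+1}=0$, the sum of these differences equals
\[
-Q_0(w_0)+\sum_{j=0}^J\big(Q_{j+1}(w_j)-Q_{j+1}(w_{j+1})\big).
\]
The kernel of $Q_{j+1}$ is symmetric, nonnegative and $O(P_{\ell_j}(x-x'))$. Since $0\leq w_{j+1}\leq w_j$, the $j$th summand is $O(\langle w_j-w_{j+1},P_{\ell_j}*w_j\rangle)$.
\end{proof}

\begin{proposition}\label{QuadProp}
Let $g_0,\dots,g_J$ be bounded functions of compact support with $|g_0|\geq\dots\geq|g_J|$. Put $w_j=|g_j|$ and $w_{J+1}=0$. Then
\begin{equation}\label{quad}
\begin{aligned}
\Big\|\sum_{j\in\CJ}T_j^*g_j\Big\|_2^2\lesssim{}&\sum_{m\geq0}2^{m(1-d)}\sum_{j=0}^J\langle w_j-w_{j+1},P_{2^{-j-m}}*w_j\rangle\\
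&+\sum_{j=0}^J\lambda_j^{1-d}\langle w_j,P_{1/R_j}*w_j\rangle+\sum_{j=0}^J\lambda_j^{-1}\langle w_j,P_{2^{-j}}*w_j\rangle.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $j\leq j'$ write $u=x-x'$ and $\xi=N(x')-N(x)$. Since $w_{j'}\leq w_j$,
\[
|\langle T_j^*g_j,T_{j'}^*g_{j'}\rangle|\leq\iint|\widehat{H_{j,j',u}}(\xi)|\,w_j(x)w_j(x')\,dx\,dx'.
\]

Suppose first that $j'=j$. Then $\widehat{H_{j,j,u}}(\xi)=\lambda_j2^{jd}\,\widehat{h_{2^ju}}(2^{-j}\xi)$, with $h$ formed using $\lambda=\lambda_j$. Apply Lemma \ref{EqualLemma}(ii), and split the range $|u|\leq2^{-j}$ into the shells $|u|\sim2^{-j-m}$. This gives
\[
|\widehat{H_{j,j,u}}(\xi)|\lesssim\lambda_j^{1-d}P_{1/R_j}(u)+\sum_{m\geq0}2^{m(1-d)}\,2^{(j+m)d}\,\mathbf 1_{\{|u|\leq2^{-j-m},\ |\xi|\sim2^{-m}R_j\}}.
\]
The first term produces the second sum in \eqref{quad}. For each $m$ we sum the remaining term over $j$ by Lemma \ref{MonoLemma}, with $\ell_j=2^{-j-m}$ and $\rho_j=2^{-m}R_j$. This produces the first sum in \eqref{quad}.

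Now let $j'=j+n$ with $n\geq n_0$. Lemma \ref{CrossLemma} with $q=2$ gives, since $d\geq2$,
\[
|\widehat{H_{j,j',u}}(\xi)|\lesssim\lambda_{j'}^{-2}P_{2^{-j}}(u)+2^{-an/2}\,2^{jd}\,\mathbf 1_{\{|u|\lesssim2^{-j},\ |\xi|\sim R_{j+n}\}}.
\]
The first term produces the third sum in \eqref{quad}. To the second we apply Lemma \ref{MonoLemma} with $\ell_j=2^{-j}$ and $\rho_j=R_{j+n}$. After summation in $n$, its contribution is controlled by the term $m=0$ in \eqref{quad}.
\end{proof}

Taking $g_j=g$ for every $j$, only the term $j=J$ survives in the first inner sum of \eqref{quad}. Young's inequality then gives $\|T^*g\|_2\lesssim\|g\|_2$, which proves Theorem \ref{CriticalThm} for $p=2$.

\subsection{The range $2<p<2d$}
Let $r=p'$ and $\kappa=d(2/r-1)$, so that $0<\kappa<d-1$. We show that $T^*$ is of weak type $(r,r)$. As the range of $p$ is open, the Marcinkiewicz theorem and duality then complete the proof.

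Let $g$ be bounded with compact support, and let $\mu>0$. Call the maximal dyadic cubes on which the mean of $|g|^r$ exceeds $\mu^r$ the \emph{stopping cubes}, and let $\Omega$ be their union. Then $|\Omega|\leq\mu^{-r}\|g\|_r^r$, and $|g|\leq\mu$ almost everywhere off $\Omega$. Let $\Omega_j$ be the union of the stopping cubes of side at most $2^{-j}$, and put $g_j=g\mathbf 1_{\Omega_j}$. Then
\[
T^*g=T^*(g\mathbf 1_{\R^d\setminus\Omega})+\sum_{j\in\CJ}T_j^*(g\mathbf 1_{\Omega\setminus\Omega_j})+\sum_{j\in\CJ}T_j^*g_j.
\]
The square of the $L^2$ norm of the first term is $O(\mu^{2-r}\|g\|_r^r)$. The second term is supported in the union of fixed dilates of the stopping cubes, which has measure $O(|\Omega|)$. By Chebyshev's inequality it remains to prove that
\begin{equation}\label{bad}
\Big\|\sum_{j\in\CJ}T_j^*g_j\Big\|_2^2\lesssim\mu^2|\Omega|.
\end{equation}

Let $w_j=|g_j|$, and let $I$ be a dyadic cube of side $2^{-j}$. Every stopping cube that meets $I\cap\Omega_j$ is contained in $I$. Hence $\int_Iw_j^r\lesssim\mu^r|I\cap\Omega|$ and $\int_Iw_j\lesssim\mu|I\cap\Omega|$. We claim that
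\begin{equation}\label{cube}
\int_Iw_j\,(P_\ell*w_j)\lesssim(2^{-j}/\ell)^\kappa\,\mu^2\,|3I\cap\Omega|,\qquad0<\ell\leq2^{-j}.
\end{equation}
Indeed, by Young's inequality the part of the convolution coming from $3I$ contributes at most a multiple of
\[
\ell^{-\kappa}\|w_j\|_{L^r(3I)}^2\lesssim\ell^{-\kappa}\mu^2\,|I|^{2/r-1}\,|3I\cap\Omega|.
\]
The rest of the convolution is $O(\mu)$ on $I$, because $w_j$ has mean $O(\mu)$ on every dyadic cube of side $2^{-j}$. This proves \eqref{cube}.

Summing \eqref{cube} over all $I$ gives $\langle w_j,P_\ell*w_j\rangle\lesssim(2^{-j}/\ell)^\kappa\mu^2|\Omega|$. For $j<J$, the function $w_j-w_{j+1}$ is at most $w_j$ and is supported on the stopping cubes of side exactly $2^{-j}$. Applying \eqref{cube} to these cubes, and the previous bound to the term $j=J$, we obtain
\[
\sum_{j=0}^J\langle w_j-w_{j+1},P_{2^{-j-m}}*w_j\rangle\lesssim2^{m\kappa}\mu^2|\Omega|.
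\]
The right side of \eqref{quad} is therefore at most a multiple of
\[
\mu^2|\Omega|\Big(\sum_{m\geq0}2^{m(1-d+\kappa)}+\sum_{j\geq0}\lambda_j^{1-d+\kappa}+\sum_{j\geq0}\lambda_j^{-1}\Big).
\]
These series converge since $\kappa<d-1$, and \eqref{bad} follows.

\section{Proof of Theorem \ref{CriticalThm} for $p<2$: spherical means}\label{sec:small}

Let $d'<p<2$, so that $d\geq3$, and put $\delta:=d/p'-1>0$.

\subsection{A pointwise estimate at a single scale}

\begin{proposition}\label{SphereProp}
There is $\varepsilon>0$ such that, for each $\lambda\geq1$,
\[
\lambda^{1/2}\,\CC[k_\lambda]f(x)\lesssim\CA f(x)+\CE_\lambda f(x),\qquad\text{where}\quad\|\CE_\lambda f\|_p\lesssim\lambda^{-\varepsilon}\|f\|_p.
\]
\end{proposition}

\begin{proof}
Let $L=4/\delta$ and $W=\lambda^{1/(L+2)}$. Choose a Schwartz function $\gamma$ on $\R$ with $\widehat\gamma$ supported in $[-1,1]$ and $\widehat\gamma(0)=1$. By Poisson summation, $\sum_{\nu\in\Z}\gamma(s-\nu)=1$. We divide $k_\lambda$ into spherical shells,
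\[
k^\nu(z):=k_\lambda(z)\,\gamma(W\phi(z)-\nu).
\]
If $C$ is large, the sum of the terms with $|\nu|>CW$ is $O(\lambda^{-1}|\eta|)$. Since $|\eta|*|f|\lesssim\CA f$, these terms may be discarded.

Fix $x$ and $N$, and write $b_\nu=k^\nu*M_Nf(x)$ for $|\nu|\leq CW$. Given $\nu$ and $\nu'$, put $n=1+|\nu-\nu'|\lesssim W$. Let $m_n$ be the least integer with $\varepsilon_02^{m_n}\geq Wn^L$. Express $b_\nu\overline{b_{\nu'}}$ as an integral over pairs $(z,z')$, and insert the identity
\begin{equation}\label{split}
1=\chi(2^{-m_n}\lambda D)+\sum_{m>m_n}\chi_m(\lambda D),\qquad D=\phi(z)-\phi(z').
\end{equation}

For the first term in \eqref{split} we take absolute values and use polar coordinates, with radial variables $s=\phi(z)$ and $s'=\phi(z')$. Its contribution is at most a multiple of
\[
\CA f(x)^2\iint_{|s-s'|\lesssim Wn^L/\lambda}|\gamma(Ws-\nu)|\,|\gamma(Ws'-\nu')|\,ds\,ds'.
\]
On the region of integration $|Ws-Ws'|\lesssim W^{L+2}/\lambda=1$. The integrand is therefore $O(n^{-L-4}(1+|Ws-\nu|)^{-2})$, and the contribution is $O(\lambda^{-1}n^{-4}\CA f(x)^2)$.

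For the other terms we write
\[
\gamma(W\phi-\nu)=\frac1{2\pi}\int_{-1}^1\widehat\gamma(\tau)\,e^{-i\tau\nu}\,e^{iW\tau\phi}\,d\tau
\]
and substitute $z'=z+u$, as in \eqref{weyl}. Their total contribution is at most a multiple of
\[
F_n(x):=\sum_{m>m_n}\int_{-1}^1\int_{-1}^1\int_{|u|\leq1}\big|h_{u,m}^{W\tau,W\tau'}*f_u(x)\big|\,du\,d\tau\,d\tau'.
\]
This function does not depend on $N$, and depends on $\nu,\nu'$ only through $n$. Lemma \ref{EqualLemma}(i) applies because $W\leq\varepsilon_02^m$. Since $p'<d$, the function $|u|^{-1}$ is locally in $L^{p'}$, and so by \eqref{fu},
\begin{equation}\label{Fn}
\|F_n\|_p\lesssim\lambda^{-1}2^{-\delta m_n}\int_{|u|\leq1}\frac{\|f_u\|_p}{|u|}\,du\lesssim\lambda^{-1}W^{-\delta}n^{-4}\|f\|_p^2.
\end{equation}

We have shown that $|b_\nu b_{\nu'}|\lesssim\lambda^{-1}n^{-4}\CA f(x)^2+F_n(x)$ for all $\nu,\nu'$. Now choose $\nu'$ to maximise $|b_{\nu'}|$. Then
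\[
\Big|\sum_\nu b_\nu\Big|\leq\sum_\nu|b_\nu b_{\nu'}|^{1/2}\lesssim\lambda^{-1/2}\CA f(x)+\sum_{1\leq n\lesssim W}F_n(x)^{1/2}.
\]
Define $\CE_\lambda f:=\lambda^{1/2}\sum_{1\leq n\lesssim W}F_n^{1/2}$. By \eqref{Fn} we have $\|\CE_\lambda f\|_{2p}\lesssim W^{-\delta/2}\|f\|_p$, and localisation completes the proof.
\end{proof}

\subsection{Combining the scales}
Any complex numbers $b_j$ satisfy
\[
\Big|\sum_jb_j\Big|\leq\max_j|b_j|+\sum_{j<j'}|b_jb_{j'}|^{1/2}.
\]
Taking $b_j=K_j*M_Nf(x)$ for $j\in\CJ$, and using \eqref{weyl}, we obtain
\begin{equation}\label{combine}
\CC\Big[\sum_{j\in\CJ}K_j\Big]f\leq\max_{j\in\CJ}\CC[K_j]f+\sum_{\substack{j,j'\in\CJ\\ j<j'}}S_{j,j'}f,
\end{equation}
where $S_{j,j'}f:=\big(\int|H_{j,j',u}*f_u|\,du\big)^{1/2}$.

The operator $\CA$ commutes with dilations. Hence Proposition \ref{SphereProp} and Stein's theorem give
\[
\Big\|\max_{j\in\CJ}\CC[K_j]f\Big\|_p\lesssim\|\CA f\|_p+\sum_{j\geq0}\lambda_j^{-\varepsilon}\|f\|_p\lesssim\|f\|_p.
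\]
By Lemma \ref{CrossLemma}, H\"older's inequality over $|u|\lesssim2^{-j}$, and \eqref{fu},
\[
\|S_{j,j'}f\|_{2p}^2\lesssim2^{jd}\lambda_{j'}^{-\delta}\,2^{-jd/p'}\|f\|_p^2=2^{jd/p}\lambda_{j'}^{-\delta}\|f\|_p^2.
\]
Localisation at scale $\ell=2^{-j}$ yields $\|S_{j,j'}f\|_p\lesssim\lambda_{j'}^{-\delta/2}\|f\|_p$, which is summable over $0\leq j<j'$. Thus the right side of \eqref{combine} is bounded in $L^p$, as required.

\section{Proof of Corollary \ref{ConvCor}}\label{sec:cor}

If $\psi\in C_c^\infty(\R^d)$, then Fourier inversion expresses $\psi K$ as a superposition of modulations of $K$. Consequently
\begin{equation}\label{cutoff}
\CC[\psi K]f\leq(2\pi)^{-d}\|\widehat\psi\|_1\,\CC f,
\end{equation}
and the constant is unchanged by dilations of $\psi$. In particular $\sup_\varepsilon\CC[K^\varepsilon]f\lesssim\CC f$ for Schwartz $f$. Each $K^\varepsilon$ is integrable, so by density
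\[
\Big\|\sup_{\varepsilon>0}\CC[K^\varepsilon]f\Big\|_p\lesssim\|f\|_p\qquad\text{for all }f\in L^p.
\]

Applying Lemma \ref{StatLemma} to each dyadic piece gives $\|\widehat{K-K^\varepsilon}\|_\infty\lesssim\varepsilon^{a(d/2-b/a)}$ for $\varepsilon\leq1$. This tends to $0$, since $b/a\leq1/2<d/2$. Hence for Schwartz $f$ the convergence is uniform in both $x$ and $N$. The maximal inequality extends the uniform convergence in $N$ to all $f\in L^p$ and almost every $x$, by the usual density argument. Finally, for fixed $\varepsilon$ and $x$, the Riemann--Lebesgue lemma shows that $K^\varepsilon*M_Nf(x)\to0$ as $|N|\to\infty$. This property passes to uniform limits.

\section{Necessary conditions}\label{sec:opt}

It remains to prove the negative part of Theorem \ref{RangeThm}. Suppose that \eqref{main} holds. In this section let $\eta\geq0$ be smooth, radial, supported in $\{1/2<|y|<2\}$ and equal to $1$ near the unit sphere, and let $k_\lambda=e^{i\lambda\phi}\eta$. Apply \eqref{cutoff} with $\psi(y)=|2^jy|^{d+b}\eta(2^jy)$, where $j\geq1$, and rescale. This gives
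\begin{equation}\label{test}
\|\CC[k_\lambda]f\|_p\lesssim\lambda^{-b/a}\|f\|_p,\qquad\lambda=\lambda_j,
\end{equation}
which extends by density to all $f\in L^p$. We test \eqref{test} on three functions and let $j\to\infty$. Below, $c$ is a small constant.

First let $f(y)=\overline{k_\lambda(-y)}$ and $N=0$. Then $k_\lambda*f(0)=\|\eta\|_2^2$ and $|\nabla(k_\lambda*f)|\lesssim\lambda$. So $|k_\lambda*f|\gtrsim1$ on $\{|x|\leq c/\lambda\}$, and hence $b/a\leq d/p$. This is the classical obstruction behind \eqref{classical}.

Next let $f$ be the indicator function of $\{|y|\leq c\lambda^{-1/2}\}$. For $x$ near the unit sphere choose $N=\lambda\nabla\phi(x)$. On the support of $f$,
\[
\lambda\phi(x-y)+N\cdot y=\lambda\phi(x)+O(c^2).
\]
Thus $\CC[k_\lambda]f\gtrsim\lambda^{-d/2}$ on a fixed set of positive measure, while $\|f\|_p\sim\lambda^{-d/(2p)}$. Hence $b/a\leq d/(2p')$.

Finally we use a quadratic chirp, as in Fefferman's counterexample for rectangular Fourier sums \cite{Fef71}. Let $f(y)=e^{i\lambda a|y|^2/2}$ for $|y|\leq3$, and $f(y)=0$ otherwise. For $|x|\leq1$ choose $N=-\lambda ax$. Completing the square gives
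\[
|k_\lambda*M_Nf(x)|=\Big|\int_{\R^d}e^{i\lambda(|z|^{-a}+a|z|^2/2)}\eta(z)\,dz\Big|.
\]
The function $r^{-a}+ar^2/2$ has a single critical point, at $r=1$, and it is nondegenerate. By stationary phase in the radial variable, the integral is comparable to $\lambda^{-1/2}$ for large $\lambda$. Since $\|f\|_p\sim1$, it follows that $b/a\leq1/2$.

This completes the proofs of Theorems \ref{RangeThm} and \ref{CriticalThm}.

\section{Appendix: uniform stationary phase}

The following facts are standard; see \cite[Chapter VIII]{Ste93}. We sketch the argument to make the uniformity clear.

\begin{lemma}\label{StatLemma}
Let $A$ range over a bounded subset of $C_c^\infty(\R^d)$. Let $\Phi$ be real, with derivatives of each positive order uniformly bounded on a neighbourhood of fixed width of the support of $A$. Put $k=e^{i\Lambda\Phi}A$, where $\Lambda\geq1$.

If $|\det\nabla^2\Phi|\gtrsim1$ on the support of $A$, then $\|k\|_{q\to q}\lesssim\Lambda^{-d/q^*}$ for $1\leq q\leq\infty$. In particular $\|\widehat k\|_\infty\lesssim\Lambda^{-d/2}$.

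If $|\nabla\Phi|\sim1$ on the support of $A$, then $|\widehat k(\xi)|\lesssim_M\Lambda^{-M}$ for every $M$, unless $|\xi|\sim\Lambda$.
\end{lemma}

\begin{proof}
For the first claim, a bounded partition of unity reduces matters to the case where $|\nabla\Phi(y+v)-\nabla\Phi(y)|\gtrsim|v|$ whenever $y$ and $y+v$ lie in the support of $A$. Integration by parts in $y$ then gives
\begin{align*}
|\widehat k(\xi)|^2&\leq\int\Big|\int e^{i\Lambda(\Phi(y+v)-\Phi(y))}A(y+v)\overline{A(y)}\,dy\Big|\,dv\\
&\lesssim\int(1+\Lambda|v|)^{-d-1}\,dv\lesssim\Lambda^{-d}.
\end{align*}
This is the case $q=2$, and the other cases follow by interpolation with $\|k\|_1\lesssim1$. The second claim follows by integration by parts, since $|\Lambda\nabla\Phi-\xi|\gtrsim\Lambda+|\xi|$ on the support of $A$.
\end{proof}

\end{document}
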